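\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}

\def\d{\mathrm{d}}
\def\V{\mathcal{V}}
\newcommand{\br}[1]{[\![#1]\!]}
\begin{document}
\title{The unique reduced description of a fluctuating meniscus in a wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
The one-dimensional transfer-matrix equation for wedge filling contains an
inverse-square term whose coefficient $\epsilon$ depends on the
discretization. Bednorz and Napi\'orkowski asked which value follows from
the two-dimensional interface. We calculate the two-loop partition function
of that interface, with freely moving contact lines, in closed form and
obtain $\epsilon=2/27$. For short-range forces this number is independent of
the opening angle, of the line tension and of any difference between the two
walls. It is accompanied by a Casimir term. The value $-5/36$ used in the
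later literature is recovered for a surface embedded in 26 dimensions.
\end{abstract}
\newpage
\centerline{\bf {I. Introduction}}
\renewcommand{\theequation}{1.\arabic{equation}}
\setcounter{equation}{0}
\vspace*{0.5cm}

A wedge of opening angle $2\varphi$ fills with liquid when the contact angle
$\Theta$ decreases to $\pi/2-\varphi$ \cite{fill}. Close to this point the
softest fluctuation is a change of the meniscus height $\ell(y)$ along the
edge. For a small slope $\alpha=\cot\varphi$ it is usually described by
\cite{Parry,BN1}
\begin{equation}
H[\ell]=\int\d y\,\left[\ell\,(\d\ell/\d y)^2+2t\ell\right],\qquad
2t=(\Theta/\alpha)^2-1 .\label{red}
\end{equation}
Throughout the paper $k_BT=1$, heights are measured in units of
$\sigma^{-1/2}$ and horizontal distances in units of $\sigma^{-1/2}/\alpha$,
where $\sigma$ is the surface tension.

Bednorz and Napi\'orkowski \cite{BN} noticed that Eq.(\ref{red}) does not
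determine the propagator $\V$, because the stiffness depends on $\ell$. In
their variable $\eta=2\ell^{3/2}/3$ the symmetric discretizations give
\begin{equation}
\frac{\partial\V}{\partial y}=\frac14\frac{\partial^2\V}{\partial\eta^2}
-U\V \label{prop}
\end{equation}
with $U=2t\ell+\epsilon/(4\eta^2)$ and a scheme-dependent $\epsilon$. This
formula fixes our sign and normalization of $\epsilon$. A flat measure in
$\eta$ corresponds to $\epsilon=0$, and the symmetric schemes of
Ref.\cite{BN} have $|\epsilon|\le1/36$.\footnote{The kernel (2.2) of
Ref.\cite{BN} has parameters $a,b\in[0,1]$, and symmetry requires $a=3b-1$.
Its expansion gives a term $X/(16\ell^3)$ with $X=15b^2-6ab+a^2-2a$, whence
$\epsilon=(7-4X)/36=[1-6(2b-1)^2]/36$. Eq.(2.3) of Ref.\cite{BN} is printed
with $-a^2$ in place of $a^2-2a$, which gives $[12(2b-1)^2-1]/36$. The bound
holds in both cases.} Those authors expected a nonzero $\epsilon$ and posed
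the problem of deriving it from the two-dimensional description.

Greenall, Parry and Romero-Enrique \cite{GPR} approached the problem by
adding tilt and torsional modes to Eq.(\ref{red}). Romero-Enrique and Parry
\cite{REP} then adopted a kernel with $\epsilon=-5/36$, on the ground that it
gives the short-distance behavior of the height distribution required by
scaling and sum rules. These treatments omit the infinitely many capillary
modes across the wedge.

Here we keep all the modes. For large $\ell$ at fixed $t\ell^2$ we find that,
up to an additive constant, exactly one potential reproduces the lowest band
of the two-dimensional transfer matrix:
\begin{equation}
U=2t\ell-\frac{\pi}{48\ell}+u_2t^2\ell+u_1\frac{t}{\ell}
+\frac{\epsilon}{4\eta^2}+O(\ell^{-4}),\qquad
\boxed{\;\epsilon=\frac{2}{27}\;}\label{main}
\end{equation}
\begin{equation}
u_2=-\frac89(1+3\nu^2)-\alpha^2,\qquad
u_1=\frac{11}{6\pi}-\frac{\pi}{108}(1+3\nu^2).\label{uu}
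\end{equation}
The wedge need not be shallow and its walls may differ. The general
definitions of $t$, $\alpha$ and the asymmetry $\nu$ are given in
Eq.(\ref{par}). The derivation is by renormalized perturbation theory in
$1/\ell$, and remainders are understood in that sense, up to logarithms.

The second term of Eq.(\ref{main}) is the known Casimir free energy of a
strip of width $2\ell$ \cite{Cas}. Our method is taken from the effective
theory of strings, where two-loop partition functions are known for straight,
fixed edges \cite{DF,AF}. The new step is to let the edges slide on
non-parallel walls. The zero-temperature elasticity of such contact lines was
studied in Ref.\cite{BLW}.

\vspace{0.5cm}
\centerline{\bf {II. The two-dimensional model}}
\renewcommand{\theequation}{2.\arabic{equation}}
\setcounter{equation}{0}
\vspace{0.5cm}

We consider an isotropic fluid at bulk coexistence with short-range forces.
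The walls, labelled $i=\pm$, are flat and homogeneous, with contact angles
$0<\Theta_\pm<\pi/2$. The capillary energy is $\sigma$ times the area of the
meniscus, minus $\sigma\cos\Theta_i$ times the wetted area of each wall.
The inclinations of the walls obey $\gamma_++\gamma_-=\pi-2\varphi$. We
choose the horizontal plane so that $\cos\Theta_i/\cos\gamma_i$ is the same
for both walls, and define
\begin{equation}
\frac2\alpha=\cot\gamma_++\cot\gamma_-,\quad
\lambda_\pm=\alpha\cot\gamma_\pm=1\pm\nu,\quad
\alpha^2t=1-\frac{\cos\Theta_\pm}{\cos\gamma_\pm}.\label{par}
\end{equation}
For identical walls $\nu=0$ and $\alpha=\cot\varphi$, and for small $\alpha$
the parameter $t$ reduces to that in Eq.(\ref{red}). The energy of a meniscus
of height $h(x,y)$ is
\begin{equation}
H[h]=\int\d x\,\d y\left[t+\frac{\sqrt{1+\alpha^2(\nabla h)^2}-1}{\alpha^2}
\right].\label{full}
\end{equation}
The integral runs between the contact lines $x=\pm\lambda_\pm h$.

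Let $y$ have period $Y$, and write the projected area of the meniscus as $WY$
with $W=2\ell$. The partition function is then
\begin{equation}
Z=\int\d\ell\;e^{-2t\ell Y}z(\ell,Y),\label{Z}
\end{equation}
where $z$ is independent of $t$. It is the weight of a given wetted area at
the filling point. We expand $z$ for $\ell\to\infty$ at fixed $Y/\ell$. In
this limit the contact lines stay far from the edge of the wedge. Their
heights are $\ell+\xi_i(y)$, their outward displacements are
$\zeta_i=\lambda_i\xi_i$, and the definition of $\ell$ imposes
\begin{equation}
\sum_i\lambda_i\int\d y\,\xi_i=0.\label{con}
\end{equation}
At leading order $h$ is a free field on a straight strip of width $W$ with
Neumann conditions. Its partition function per unit height is \cite{AF}
\begin{equation}
z_0=\left(\frac{\ell}{\pi Y}\right)^{1/2}e^{\rho}
\prod_{m\ge1}\frac{1}{1-e^{-24m\rho}},\qquad \rho=\frac{\pi Y}{48\ell}.
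\label{z0}
\end{equation}
Equivalently, $z_0\propto\prod_{k\ne0}|\sinh kW|^{-1/2}$, a regularized
product over $k\in2\pi\mathbb{Z}/Y$.

We need $\ln z$ through order $\ell^{-2}$, so we first show that microscopic
details do not matter at this order. They add local terms to
Eq.(\ref{full}). A surface term with $m$ derivatives contributes at order
$\ell^{2-m}$ and a line term at order $\ell^{1-m}$. Terms which vanish by the
leading field equation or boundary condition can be dropped, since local
changes of variables remove them at the cost of redefining the other
coefficients (Ref.\cite{AF}, Sec.~2 and App.~D).

On the surface, rotational invariance allows only the mean curvature, its
square and the Gaussian curvature. The first two vanish by the field
equation. The third becomes a line term by the Gauss--Bonnet theorem. On a
contact line, invariance under sliding along the wall allows only derivatives
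of $h$. The relations $\partial_xh=0$ and $\partial_x^2h=-\partial_y^2h$
eliminate the $x$ derivatives, and reflection of $y$ excludes odd orders.
Apart from total derivatives there remain a constant and a stiffness
$\frac12\mu_i\xi_i'^2$, the prime denoting $\d/\d y$. The line tension enters
through these two terms.

The constant multiplies $Z$ by $\exp[-(f_0+f_1t)Y]$ with some $f_0$ and
$f_1$, since $t^2Y$ is of order $\ell^{-3}$. The stiffness multiplies the
determinant of the contact-line kernel, Eq.(\ref{N}) below, by
$1+\mu k\coth kW+\mu_+\mu_-k^2$ for $k\neq0$, where $\mu=\mu_++\mu_-$.
Through second order in $\mu_\pm$ the logarithm of this factor is
\[
\ln\frac{\sinh k(W+\mu)}{\sinh kW}-\frac12(\mu_+^2+\mu_-^2)k^2 .
\]
The sum of the last term over $k$ only changes $f_0$. Cross terms of the
stiffness with the cubic vertex are odd in $\xi$ at order $\ell^{-2}$ and
average to zero. Thus the stiffness shifts $\ell$ by $\mu/2$, which by
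Eq.(\ref{Z}) changes $f_1$. All microscopic details therefore reduce to an
additive constant in $U$, which we omit.

\vspace{0.5cm}
\centerline{\bf {III. The partition function}}
\renewcommand{\theequation}{3.\arabic{equation}}
\setcounter{equation}{0}
\vspace{0.5cm}

The gradient energy in Eq.(\ref{full}) is
$\frac12(\nabla h)^2-\frac18\alpha^2(\nabla h)^4+\dots$. Accordingly
\begin{equation}
z=z_0\left[1+B_1+B_2+O(\ell^{-3})\right],\label{zB}
\end{equation}
where $B_1$ comes from the motion of the contact lines and $B_2$ from the
quartic term. Both are of order $\ell^{-2}$.

To find $B_1$ we split $h$ into a harmonic function with boundary values
$\ell+\xi_i$ and a field vanishing on the contact lines. The second part
integrates to $e^{-\Gamma}$, where $\Gamma=\frac12\ln\det(-\nabla^2)$ with
Dirichlet conditions. The first part has the energy
$S=\frac12(\xi,N[\zeta]\xi)$. Here $N[\zeta]$ maps boundary values to the
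outward flux per unit $y$, and $(f,g)=\sum_i\int\d y\,f_ig_i$. For the
straight strip
\begin{equation}
N(k)=\frac{k}{\sinh kW}
\begin{pmatrix}\cosh kW&-1\\-1&\cosh kW\end{pmatrix}.\label{N}
\end{equation}

A harmonic function equal to $f$ on the straight boundary takes on the
displaced boundary the value $f+\zeta Nf-\frac12\zeta^2f''+\dots$. Its flux
there is $Nf-(\zeta f')'-\frac12(\zeta^2(Nf)')'+\dots$. Eliminating $f$ gives
the Craig--Sulem expansion \cite{CS}, with $\partial=\d/\d y$:
\[
N[\zeta]=N-\partial\zeta\partial-N\zeta N+N\zeta N\zeta N
+\tfrac12(N\zeta^2\partial^2+\partial^2\zeta^2N)+\dots
\]
In terms of $n=N\xi$ the cubic and quartic parts of $S$ are
\begin{gather}
S_3=A-C,\quad A=\frac12\sum_i\lambda_i\!\int\!\d y\,\xi_i\xi_i'^2,\quad
C=\frac12\sum_i\lambda_i\!\int\!\d y\,\xi_in_i^2,\\
S_4=\frac12\big(\zeta n,N(\zeta n)\big)
+\frac12\sum_i\lambda_i^2\int\d y\,\xi_i^2\xi_i''n_i .
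\end{gather}
They are of order $\ell^{-1}$ and $\ell^{-2}$, respectively.

Hadamard's variational formula gives, to the accuracy needed,
$\delta\Gamma/\delta\zeta_i(y)=\frac12N[\zeta]_{ii}(y,y)$, with the local
singularity of the kernel subtracted. The term of $\Gamma$ linear in $\zeta$
vanishes by Eq.(\ref{con}). The first-order change of the kernel away from
the diagonal is $-N\zeta N$, so the quadratic term is (cf.\ Ref.\cite{LK})
\begin{equation}
\Gamma_2=-\frac14\sum_{ij}\int\d y\,\d\bar y\;
\zeta_i(y)\,N_{ij}(y-\bar y)^2\,\zeta_j(\bar y).
\end{equation}
The integral is a finite part. Indeed, each factor in $N\zeta N$ is
integrated by averaging over contours above and below its double pole, and
this rule persists when the two poles merge. We have
\begin{equation}
B_1=\tfrac12\langle S_3^2\rangle-\langle S_4\rangle-\langle\Gamma_2\rangle .
\end{equation}

The averages are taken with the weight $e^{-(\xi,N\xi)/2}$ under the
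constraint (\ref{con}). The function
$G_{ij}(y)=\langle\xi_i(y)\xi_j(0)\rangle=Y^{-1}\sum_kG_{ij}(k)e^{\mathrm{i}ky}$
has the components
\begin{equation}
G_{++}(k)=G_{--}(k)=\frac{\coth kW}{k},\qquad
G_{+-}(k)=\frac1{k\sinh kW}\qquad(k\ne0).\label{G}
\end{equation}
At $k=0$ only the tilt survives: $\xi_\pm=\pm\lambda_\mp w/2$ and
$n_\pm=\pm w/W$, with $\langle w^2\rangle=W/Y$. Hence
\begin{equation}
D_{ij}(y)\equiv\langle\xi_i(y)n_j(0)\rangle
=\delta_{ij}\delta(y)-\frac{\lambda_j}{2Y},\qquad
\langle n_i(y)n_j(0)\rangle=N_{ij}(y).\label{D}
\end{equation}
We write $d_i=D_{ii}(0)$ and
\[
\br{F}=Y\sum_{ij}\lambda_i\lambda_j\int_{-Y/2}^{Y/2}\d y\,F_{ij}(y),
\]
where products of kernels are taken entry by entry. Eq.(\ref{con}) implies
$\br{G}=0$. It also removes the self-contractions of $S_3$ which leave a
factor $\xi$. Wick's theorem gives
\begin{equation}
\begin{aligned}
\tfrac12\langle A^2\rangle&=\tfrac14\br{GG''^2}+\tfrac12\br{G'^2G''},\\
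-\langle AC\rangle&=-\tfrac12\br{GD'^2}-\br{DD'G'},\\
\tfrac12\langle C^2\rangle&=\tfrac14\br{GN^2}
+\tfrac12\br{(D_{ij}D_{ji}+d_id_j)N_{ij}},\\
-\langle S_4\rangle&=-\tfrac12\br{GN^2}
-\tfrac12\br{(D_{ij}D_{ji}+d_id_j)N_{ij}}\\
&\quad-Y\sum_i\lambda_i^2\left[\tfrac12G_{ii}(0)D_{ii}''(0)
+G_{ii}''(0)d_i\right],\\
-\langle\Gamma_2\rangle&=\tfrac14\br{GN^2}.
\end{aligned}\label{wick}
\end{equation}

These expressions are singular at $y=0$, and we must check that the ambiguity
of the one-dimensional model does not return here. Multiply $G(k)$ by
$f(k/\Lambda)$, where $f$ is smooth, even, rapidly decreasing and equal to 1
near the origin. This amounts to adding a line term which respects sliding
and reflection. Positive powers of $\Lambda$ therefore renormalize the local
terms of Section II and can be discarded.

Near $y=0$ each of $G$, $G''$, $N$ and $D$ is a smooth even function plus a
multiple of $\ln|y|$, $y^{-2}$ or $\delta(y)$. Consider a smoothed product of
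singular parts which scales as $y^{-2m}$, up to a logarithm. Integrate it
against a smooth even function, expand that function and rescale $y$ by
$\Lambda$. The result is the Hadamard finite part of the integral over
$y\neq0$, plus multiples of $\Lambda^{2m-1},\Lambda^{2m-3},\dots,\Lambda$,
possibly with factors $\ln\Lambda$. Only odd powers occur, so the finite term
does not depend on $f$. In particular, products containing two delta
functions leave no finite term. Nor do $\delta(0)$ and $\delta''(0)$. A single
delta function occurs in Eq.(\ref{wick}) only in the form $\int\delta\,N$ or
$\int\delta\,G''$. It gives a multiple of $\Lambda^2$ plus the smooth part of
the kernel at the origin.

We can now add the finite parts in Eq.(\ref{wick}). All terms containing $N$
cancel. The product $G'^2G''$ is a total derivative, and the terms with
$D'^2$ and $D''(0)$ vanish. Finally, by Eq.(\ref{D}),
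\[
-\br{DD'G'}=\tfrac12\br{D^2G''}=-\tfrac12\sum_i\lambda_i^3G_{ii}''(0),
\]
which cancels the last term of $-\langle S_4\rangle$. One term is left:
\begin{equation}
B_1=\tfrac14\br{GG''^2}.\label{sun}
\end{equation}

This integral can be done for every $Y/W$. Let $\wp$ be the Weierstrass
function with periods $Y$ and $2\mathrm{i}W$, let $q=e^{-4\pi W/Y}$, and let
\[
E_2=1-24\sum_{m\ge1}\frac{mq^m}{1-q^m},\qquad
E_4=1+240\sum_{m\ge1}\frac{m^3q^m}{1-q^m}
\]
be the Eisenstein series. Comparing Eq.(\ref{G}) with the Fourier series of
$\wp$, we find for $P=\pi G''$
\[
P_{\pm\pm}(y)=\wp(y)+p,\qquad P_{+-}(y)=\wp(y+\mathrm{i}W)+p,\qquad
p=\frac{\pi^2E_2}{3Y^2}.
\]
The equation $\wp''=6\wp^2-g_2/2$, with $g_2=4\pi^4E_4/(3Y^4)$, shows that
every entry of $P$ obeys
\begin{equation}
P^2=\tfrac16P''+2pP+s,\qquad s=\frac{\pi^4(E_4-E_2^2)}{9Y^4}.\label{PP}
\end{equation}
Since $\int P\,\d y=0$, this gives $\br{P^2}=4sY^2$. Parseval's formula gives
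\begin{equation}
\br{GG''}=-\sum_{k\ne0}\left[2(1+\nu^2)+\frac4{\sinh^2kW}\right]
=\frac23\,(1+3\nu^2+2E_2).\label{GG}
\end{equation}
Here we used $\sum_{k\ne0}\sinh^{-2}kW=(1-E_2)/3$ and the finite part
$\sum_{k\ne0}1=-1$. We insert Eq.(\ref{PP}) into Eq.(\ref{sun}) and integrate
twice by parts. The boundary terms at $y=0$ contain only odd powers and have
no finite part. Thus $4\pi^2B_1=\br{P^2}/(6\pi)+2\pi p\br{GG''}$, that is
\begin{equation}
B_1=\frac{\pi}{54Y^2}\left[E_4+11E_2^2+6(1+3\nu^2)E_2\right].\label{B1}
\end{equation}

The term $B_2=\frac18\alpha^2\int\d x\,\d y\,\langle(\nabla h)^4\rangle$ is
the known correction for straight Neumann edges \cite{AF}. We rederive it in
our notation. At distance $x$ from an edge the method of images gives the
finite parts
\[
\langle(\partial_xh)^2\rangle=\frac{p-Q}{2\pi},\qquad
\langle(\partial_yh)^2\rangle=-\frac{p+Q}{2\pi},\qquad
\langle\partial_xh\,\partial_yh\rangle=0,
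\]
where $Q=P_{++}(2\mathrm{i}x)$. Therefore
$\langle(\nabla h)^4\rangle=(2Q^2+p^2)/\pi^2$. By Legendre's relation the
mean of $Q$ across the strip is $\pi/(WY)$. By Eq.(\ref{PP}) the mean of
$Q^2$ is $s+2\pi p/(WY)$. Hence
\begin{equation}
B_2=\alpha^2\left[\frac{\pi^2W}{72Y^3}(2E_4-E_2^2)
+\frac{\pi E_2}{6Y^2}\right].\label{B2}
\end{equation}
Eqs.(\ref{z0}), (\ref{zB}), (\ref{B1}) and (\ref{B2}) give the two-loop
partition function for an arbitrary aspect ratio.

\vspace{0.5cm}
\centerline{\bf {IV. The propagator}}
\renewcommand{\theequation}{4.\arabic{equation}}
\setcounter{equation}{0}
\vspace{0.5cm}

Powers of $e^{-24\rho}=e^{-\pi Y/W}$ in $z$ belong to states in which
standing waves across the wedge are excited. An equation with a single order
parameter describes the lowest band, obtained by omitting these powers. The
modular transformation of the Eisenstein series gives, with this omission,
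\[
E_2=-\frac{144}{\pi^2}\rho\left(\rho-\frac12\right),\qquad
E_4=\left(\frac{144\rho^2}{\pi^2}\right)^2 .
\]
The lowest band thus has the weight $z_*(1+B)$, where
$z_*=(\ell/\pi Y)^{1/2}e^\rho$ and
\begin{equation}
8\pi\ell^2B=16\rho^2+b_1\rho+b_0+b_{-1}/\rho,\label{band}
\end{equation}
\begin{equation}
\begin{gathered}
b_1=-\frac{44}3+\frac{\pi^2\alpha^2}{24},\qquad
b_0=\frac{11}3-\frac{\pi^2(1+3\nu^2)}{18}-\frac{\pi^2\alpha^2}{24},\\
b_{-1}=\frac{\pi^2(1+3\nu^2)}{36}+\frac{\pi^2\alpha^2}{32}.
\end{gathered}\label{bb}
\end{equation}

We require that the trace of the propagator, written in the form (\ref{Z}),
have this weight at large $\ell$ for all $Y/\ell$. The requirement involves
no choice of the order parameter. Any second-order equation with a symmetric
propagator can be brought to the form (\ref{prop}) by a Liouville
transformation, and this leaves the trace unchanged.

The trace of the solution of Eq.(\ref{prop}) has the Wigner--Kirkwood
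expansion \cite{WK}
\begin{equation}
\int\frac{\d\eta}{\sqrt{\pi Y}}\;e^{-YU}
\left[1-\frac{Y^2}{48}\frac{\partial^2U}{\partial\eta^2}+\dots\right],
\label{WK}
\end{equation}
where the omitted terms are of order $\ell^{-4}$ in our limit. Since
$\d\eta=\ell^{1/2}\d\ell$, the leading weight $e^{-2t\ell Y}z_*$ corresponds
to
\[
U_0=2t\ell-\frac{\pi}{48\ell},\qquad
\frac{\partial^2U_0}{\partial\eta^2}=-\frac{t}{\ell^2}
-\frac{5\pi}{96\ell^4}.
\]

The possible corrections to $U_0$ of order $\ell^{-m}$, $m=2,3$, are finite
sums of terms $t^j\ell^{2j-m}$ with $j\ge0$. To reach the form (\ref{Z}) we
integrate by parts, replacing $t^jF(\ell)$ by $(2Y)^{-j}\partial_\ell^jF$ in
front of $e^{-2t\ell Y}$. Contributions from the lower limit do not affect
the weight at large $\ell$. The derivatives follow from
\[
\ell\partial_\ell z_*=(\tfrac12-\rho)z_*,\qquad \ell\partial_\ell\rho=-\rho .
\]
The term $t^j\ell^{2j-m}$ then contributes $\ell^{1-m}\rho^{1-j}$ times a
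polynomial in $\rho$ to $B$. The constant term of this polynomial is
proportional to a product of half-odd integers and so is nonzero. The
contributions with different $(j,m)$ are therefore linearly independent,
which proves that the potential is unique. Moreover, Eq.(\ref{band}) has no
term of order $\ell^{-1}$ and no power of $\rho$ below $\rho^{-1}$. This
excludes $m=2$ and $j>2$, and leaves the three corrections displayed in
Eq.(\ref{main}).

With these corrections Eq.(\ref{WK}) gives
\begin{equation}
8\pi\ell^2B=16\rho^2-(6+216\epsilon)\rho+4\pi u_1\Big(\rho+\frac12\Big)
-\frac{\pi^2u_2}{24}\Big(\rho-1+\frac3{4\rho}\Big).\label{one}
\end{equation}
The coefficient of $\rho^2$ contains no adjustable parameter, and it agrees
with Eq.(\ref{band}). The coefficients of $\rho^{-1}$ and $\rho^0$ give
$b_{-1}=-\pi^2u_2/32$ and $b_0=2\pi u_1+\pi^2u_2/24$, whose solution is
Eq.(\ref{uu}). The coefficient of $\rho$ then gives
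\begin{equation}
216\,\epsilon=4b_{-1}+2b_0-b_1-6 .\label{eps}
\end{equation}
On inserting Eq.(\ref{bb}), both $\alpha$ and $\nu$ cancel and the right-hand
side equals 16. Thus $\epsilon=2/27$, which completes the derivation of
Eq.(\ref{main}).

The calculation admits a further check, which also explains the value used
in Ref.\cite{REP}. Take $\nu=0$ and $\alpha\to0$, and add $c-1$ free fields
which vanish on the contact lines. They describe a surface attached to the
same walls but embedded in $d=c+2$ dimensions. Each field multiplies $z_*$ by
$e^\rho$ and adds $-\langle\Gamma_2\rangle$ to $B$. Eqs.(\ref{N}) and
(\ref{G}) show that $N_{ij}^2=[G_{ij}''-1/(WY)]^2$, so by Eq.(\ref{GG})
\[
-\langle\Gamma_2\rangle=B_1-\frac{1+2E_2}{3WY}.
\]
The leading term of Eq.(\ref{band}) becomes $16c\rho^2$, and
\[
b_1=-8-\frac{20c}3,\qquad b_0=4-\frac c3-\frac{\pi^2c}{18},\qquad
b_{-1}=\frac{\pi^2}{36}.
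\]
Eq.(\ref{one}) now holds for $8\pi c\ell^2B$, with $c\rho$ in place of $\rho$
and rescaled $u_1$, $u_2$. Consequently
$216\epsilon=4c^2b_{-1}+2cb_0-b_1-6$, or
\begin{equation}
\epsilon=-\frac5{36}+\frac{d\,(26-d)}{324}.\label{dim}
\end{equation}
On the other hand, writing an eigenfunction of Eq.(\ref{prop}) with energy
$E$ as $\ell^{1/4}\chi(\ell)$ gives
\[
-\frac{\d^2\chi}{\d\ell^2}+\left[\frac{9}{4\ell^2}
\Big(\epsilon+\frac5{36}\Big)+4\ell\Big(U-\frac{\epsilon}{4\eta^2}-E\Big)
\right]\chi=0 .
\]
The second term in the bracket is a quadratic polynomial in $\ell$. The
equation is thus that of a harmonic oscillator precisely when
$\epsilon=-5/36$. By Eq.(\ref{dim}) this happens at $d=26$, the dimension in
which the conformal anomaly cancels and the string reduces to free
oscillators \cite{PS}. The number 26 was not used in the calculation.

\vspace{0.5cm}
\centerline{\bf {V. The conclusions}}
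\renewcommand{\theequation}{5.\arabic{equation}}
\setcounter{equation}{0}
\vspace{0.5cm}

The two-dimensional interface determines the reduced equation for the
propagator through order $\ell^{-3}$. The coefficient sought in
Ref.\cite{BN} is $\epsilon=2/27$. It is nonzero, as expected there, but it
lies outside the range of the discretizations proposed there and has the
opposite sign to the value of Ref.\cite{REP}. In physical units it represents
the repulsion $\alpha(k_BT)^2/(24\sigma\ell^3)$ per unit length.
Eq.(\ref{eps}) expresses it through the distribution of the wetted area,
which is an observable. At order $\ell^{-4}$ the bending rigidity of the
contact lines enters, so the universal expansion ends with Eq.(\ref{main}).

The expansion applies to heights large compared with $(k_BT/\sigma)^{1/2}$.
In this whole range the Casimir term exceeds the inverse-square term, and the
two must be kept together. This is also why the short-distance argument of
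Ref.\cite{REP}, which needs a range dominated by the inverse-square term,
does not fix $\epsilon$ in the full model. The boundary condition at the edge
of the wedge depends on microscopic physics and has not been derived here.
Long-range forces and anisotropic interfaces would add further terms and
require a separate calculation.

\end{document}
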